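# A short proof of Borodin's isomonodromy theorem for difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin constructed a birational, monodromy-preserving action of $\mathbb Z^{m(n+1)-1}$ on the systems $Y(z+1)=A(z)Y(z)$, where $A$ is an $m\times m$ matrix polynomial of degree $n$. We derive this from one observation: after a root of $\det A$ is divided out, the remaining factor ranges over a variety that does not depend on that root and is stable under transposition. This gives the elementary transformations and their inverses together. The same coordinates show that these transformations can be composed, a step that the original proof takes for granted. That step, and the theorem as literally stated, fail for certain resonant systems with $(m,n)=(2,1)$. We determine these exceptions and prove the theorem in every other case.

## 1. The theorem

Fix $m,n\ge1$ and $A_0=\operatorname{diag}(\rho_1,\dots,\rho_m)$, where $\rho_j\neq0$ and $\rho_j/\rho_k\notin\mathbb R$ for $j\ne k$. Let $a\in\mathbb C^{mn}$ satisfy $a_i-a_k\notin\mathbb Z$ for $i\neq k$. Let $X(a)$ be the variety of matrix polynomials
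$$A(z)=A_0z^n+A_1z^{n-1}+\dots+A_n,\qquad \det A(z)=\det A_0\prod_{i=1}^{mn}(z-a_i).$$
Put $c_j(A)=(A_1)_{jj}/\rho_j$. The coefficient of $z^{mn-1}$ in $\det A$ gives
$$\sum_i a_i+\sum_j c_j=0.\tag{1}$$
For $c\in\mathbb C^m$ satisfying (1), let
$$M(a,c)=\{A\in X(a):c(A)=c\}.$$

**Canonical solutions.** Fix branches of the logarithms, and put
$$\Phi_d(z)=z^{nz}e^{-nz}\operatorname{diag}(\rho_1^zz^{d_1},\dots,\rho_m^zz^{d_m}).$$
A meromorphic solution of $Y(z+1)=A(z)Y(z)$ is *left canonical* if it is holomorphic for $\operatorname{Re}z\ll0$ and equals $F\Phi_d$ for some $d\in\mathbb C^m$, where $F$ has an asymptotic expansion $I+F_1z^{-1}+\cdots$ in every left half-plane. *Right canonical* solutions are defined in the same way on the right.

Birkhoff's theorem ([Bi]; see [Bo, §1]) says that there is exactly one left canonical solution $Y^l$ and exactly one right canonical solution $Y^r$. It is needed to state the result. Apart from basic facts about varieties, it is the only theorem we quote.

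For $Y=F\Phi_d$, the difference equation reads
$$A(z)F(z)=F(z+1)\,z^nA_0\Bigl(I+\operatorname{diag}\bigl(d_j+\tfrac n2\bigr)z^{-1}+\cdots\Bigr).\tag{2}$$
The diagonal terms of order $z^{n-1}$ give $c_j(A)=d_j+n/2$. Thus the $M(a,c)$ are Borodin's varieties $\mathcal M(a;d)$, and shifting $c$ is the same as shifting $d$. (The constant is printed as $-n/2$ in [Bo], which does not affect the shifts.)

A *multiplier* from $A$ to $\tilde A$ is a rational matrix $R$ such that
$$\tilde A(z)=R(z+1)A(z)R(z)^{-1},\qquad \tilde Y^{l}=RY^{l},\qquad \tilde Y^{r}=RY^{r}.$$
Multipliers can be composed and inverted. They preserve the monodromy matrix $(Y^r)^{-1}Y^l$.

The lattice of shifts is
$$\Lambda=\Bigl\{(\kappa,\delta)\in\mathbb Z^{mn}\times\mathbb Z^m:\ \sum_i\kappa_i+\sum_j\delta_j=0\Bigr\}\cong\mathbb Z^{m(n+1)-1}.$$
Write $(\tilde a,\tilde c)=(a+\kappa,c+\delta)$. Call the shift *exceptional* if $(m,n)=(2,1)$ and, for some $j$, the numbers $a_1+c_j$ and $\tilde a_1+\tilde c_j$ are integers of different signs. Here $0$ counts as a sign of its own.

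**Theorem.** *Let $(\kappa,\delta)\in\Lambda$, $M=M(a,c)$ and $\tilde M=M(\tilde a,\tilde c)$.*

*(i) For every $A\in M$ there is at most one multiplier $R$ from $A$ to a point $\tilde A$ of $\tilde M$.*

*(ii) If the shift is not exceptional, $R$ exists on a nonempty, dense Zariski open subset of $M$ and depends rationally on $A$. The map $A\mapsto\tilde A$ is birational: it is an isomorphism of this subset onto a dense Zariski open subset of $\tilde M$.*

*(iii) If the shift is exceptional, the conclusion of (ii) is false.*

By (i), composing these maps adds their shifts. This is the isomonodromy action of $\Lambda$.

## 2. Earlier proofs and what is new

Parts (i) and (ii) are the main theorem of Borodin [Bo, Theorem 2.1], which is stated there without the exception. He proves uniqueness by Liouville's theorem and reduces existence to elementary shifts. For these he uses a local lemma at a simple root and the entrywise formulas of Jimbo and Miwa [JM] for $R^{\pm1}$ in terms of $F_1$. He constructs the opposite shift separately, computes null vectors of both transformed systems to match domains with images, and uses uniqueness to show that the two maps are inverse.

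Krichever [K] constructs such maps for rational coefficients with prescribed determinant. Arinkin and Borodin [AB1, AB2] interpret them as modifications of vector bundles. Their matrix version [AB2, §2.3] shifts the roots, assuming that the denominators met along the way do not vanish.

The shortest argument I know is the outline by Ormerod and Rains [OR, §2.2] for the $q$-difference analogue: change basis, divide a column by a linear factor, multiply a row by its shift, and change basis again. Ma [Ma] uses a related refactorization for $q$-difference systems of degree one.

The proofs in [Bo] and [OR] end once the elementary maps are constructed. These maps are only partially defined, so one must still show that their composites are defined somewhere. Section 4 shows that this can fail.

I keep Borodin's uniqueness argument and his generators, and I use the column-and-row operation of [OR]. The following points are, to my knowledge, new.

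* **One symmetric chart replaces the computations.** The domain and the image of an elementary map are identified with the same variety $\mathcal N$, by one lemma and its transpose. No local lemma, entrywise formula, value of $F_1$, second construction or matching of null vectors is needed. Lemmas 1–3 cover everything established by the original proof.
* **The same chart justifies composition.** In it, $M$ is given by equations $x_k\eta_k=g_k$, from which density can be read off (Lemma 4). No genericity of the exponents is needed unless $(m,n)=(2,1)$.
* **The range of validity is exact**, by part (iii). The exceptions do not affect the assertion for generic $A$ in the introduction of [Bo].

## 3. The proof

### Uniqueness

**Lemma 1.** *A multiplier $S$ between two points $A,A'$ of the same variety $M(a,c)$ equals $I$.*

*Proof.* The two systems have the same $d$, so $S(\infty)=I$. Suppose $S$ has a pole. Let $l$ and $r$ be the leftmost and rightmost poles in its class modulo $\mathbb Z$. The identities
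$$S(z)=A'(z)^{-1}S(z+1)A(z),\qquad S(z+1)=A'(z)S(z)A(z)^{-1}$$
force $\det A'(r)=0$ and $\det A(l-1)=0$. Then two of the $a_i$ differ by the positive integer $r-l+1$, which is impossible. So $S$ is a polynomial, and $S=I$. ∎

Applying the lemma to the quotient of two multipliers proves (i).

### The chart

Since $a_i$ is a simple root of $\det A$, the kernel of $A(a_i)$ is a line. It is spanned by any nonzero column of the adjugate matrix, so it depends regularly on $A$. Let $V_{ij}(a)\subset X(a)$ be the Zariski open set where this *null vector* has nonzero $j$-th coordinate. Transposition preserves $X(a)$ and $M(a,c)$, and we write $V_{ij}(a)^{\mathsf T}$ for the transposed set.

After relabelling roots and coordinates, it suffices to study $i=j=1$. In blocks of sizes $1$ and $m-1$, write
$$A_0=\begin{pmatrix}\rho_1&0\\0&P\end{pmatrix},\quad D(z)=\begin{pmatrix}z-a_1&0\\0&I\end{pmatrix},\quad L_x=\begin{pmatrix}1&0\\x&I\end{pmatrix},\quad U_y=\begin{pmatrix}1&y\\0&I\end{pmatrix}.$$
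Let $\mathcal N$ be the variety of matrix polynomials
$$N(z)=\begin{pmatrix}0&0\\0&P\end{pmatrix}z^n+\begin{pmatrix}\rho_1&\eta\\ \xi&K\end{pmatrix}z^{n-1}+\cdots,\qquad \det N(z)=\det A_0\prod_{i\ge2}(z-a_i),$$
in which $\xi,\eta,K$ and the lower coefficients vary. **This variety does not depend on $a_1$ and is stable under transposition.**

**Lemma 2.** *The formula*
$$A(z)=L_x\,N(z)D(z)\,L_x^{-1},\qquad x=(P-\rho_1)^{-1}\xi,\tag{3}$$
*defines an isomorphism $\mathcal N\to V_{11}(a)$. The null vector of $A(a_1)$ is $\binom1x$.*

*Proof.* A polynomial matrix $A$ satisfies $A(a_1)\binom1x=0$ exactly when the first column of $L_x^{-1}AL_x$ is divisible by $z-a_1$. This means that $L_x^{-1}AL_x=ND$ with $N$ polynomial. Such an $A$ has leading term $A_0z^n$ exactly when $ND$ has leading term
$$L_x^{-1}A_0L_x\,z^n=\begin{pmatrix}\rho_1&0\\(P-\rho_1)x&P\end{pmatrix}z^n.$$
Also $\det A=(z-a_1)\det N$. So $A\in X(a)$ exactly when $N\in\mathcal N$ and $\xi=(P-\rho_1)x$. Since $P-\rho_1$ is invertible, $A$ and $N$ determine each other, and both maps are regular. ∎

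### The elementary shifts

Let $\varepsilon_{ij}=(-e_i,e_j)\in\Lambda$, where $e_i$ and $e_j$ are standard basis vectors. These elements generate $\Lambda$.

**Lemma 3.** *There is an isomorphism*
$$M(a,c)\cap V_{ij}(a)\longrightarrow M(a-e_i,c+e_j)\cap V_{ij}(a-e_i)^{\mathsf T}$$
*given by a multiplier that depends regularly on $A$.*

*Proof.* Take $i=j=1$. Apply Lemma 2 to $N^{\mathsf T}$, with $a_1-1$ in place of $a_1$, and transpose the result. This shows that
$$\tilde A(z)=U_y^{-1}\,D(z+1)N(z)\,U_y,\qquad y=\eta(P-\rho_1)^{-1},\tag{4}$$
defines an isomorphism $\mathcal N\to V_{11}(a-e_1)^{\mathsf T}$. Hence $A\mapsto N\mapsto\tilde A$ is an isomorphism $V_{11}(a)\to V_{11}(a-e_1)^{\mathsf T}$. By (3) and (4),
$$\tilde A(z)=R(z+1)A(z)R(z)^{-1},\qquad R(z)=U_y^{-1}D(z)L_x^{-1}.$$

Let $Y=F\Phi_d$ be either canonical solution for $A$. Then $RY=\tilde F\Phi_{d+e_1}$ solves the system for $\tilde A$, where
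$$\tilde F=U_y^{-1}\begin{pmatrix}z-a_1&0\\0&I\end{pmatrix}\left[\begin{pmatrix}1&0\\-x&I\end{pmatrix}+O(z^{-1})\right]\begin{pmatrix}z^{-1}&0\\0&I\end{pmatrix}.$$
Thus the asymptotic expansion of $\tilde F$ is $W+O(z^{-1})$, with $W$ upper triangular and having ones on the diagonal. The leading term of (2), applied to $\tilde A$ and $\tilde F$, gives $A_0W=WA_0$. The $\rho_j$ are distinct, so $W=I$.

Since $R$ is a polynomial, $RY$ is holomorphic wherever $Y$ is. So $RY$ is canonical, with exponents $d+e_1$. Therefore $R$ is a multiplier and $c(\tilde A)=c(A)+e_1$. Restricting to $c(A)=c$ proves the lemma. ∎

### Density

**Lemma 4.** *Suppose that $(m,n)\ne(2,1)$, or that $a_i+c_j\neq0$ for all $i,j$. Then $M=M(a,c)$ is nonempty, and every $M\cap V_{ij}$ and $M\cap V_{ij}^{\mathsf T}$ is dense in $M$.*

*Proof.* We prove density in the usual topology, which implies Zariski density.

*The variety $X(a)$ is irreducible.* We use the classical description of a matrix polynomial by its null vectors (compare [GLR]). For $v_1,\dots,v_{mn}\in\mathbb C^m$, the equations $A(a_i)v_i=0$ form a square linear system for $A_1,\dots,A_n$. On the Zariski open set of $(v_i)$ where it is nonsingular, its solution defines a regular map to $X(a)$.

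This map is onto. Indeed, let $v_i$ be the null vectors of some $A\in X(a)$, and let $G$, of degree less than $n$, solve the homogeneous system. The columns of $\operatorname{adj}A(a_i)$ are multiples of $v_i$, so $GA^{-1}$ has no poles. It vanishes at infinity, so $G=0$. Thus $X(a)$ is the image of an irreducible variety.

*Equations for $M$ in the chart.* Let $\mathcal N^0\subset\mathcal N$ be given by $\xi=0$ and $\eta=0$. Row and column operations write each $N\in\mathcal N$ uniquely as
$$N=L_{\xi/\rho_1}N^0U_{\eta/\rho_1},\qquad N^0\in\mathcal N^0,\qquad K=K^0+\xi\eta/\rho_1.$$
(Similar splittings occur for slices in affine Grassmannians [KP].) Thus $(N^0,x,\eta)$ identifies $V_{11}$ with $\mathcal N^0\times\mathbb C^{2(m-1)}$. In particular, $\mathcal N^0$ is irreducible.

Index the second block by $k=2,\dots,m$. Formula (3) gives $A_{kk}=N_{kk}+x_kN_{1k}$ and $\xi_k=(\rho_k-\rho_1)x_k$. Hence
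$$c_k(A)=\frac{K_{kk}+x_k\eta_k}{\rho_k}=\frac{K^0_{kk}}{\rho_k}+\frac{x_k\eta_k}{\rho_1}.$$
Since (1) determines $c_1$, the set $M\cap V_{11}$ is given by
$$x_k\eta_k=g_k(N^0)\quad(2\le k\le m),\qquad\text{where } g_k=\rho_1\bigl(c_k-K^0_{kk}/\rho_k\bigr).\tag{5}$$

*No $g_k$ vanishes identically.* Take $N^0$ diagonal. Then $-K^0_{kk}/\rho_k$ is the sum of the roots of $N^0_{kk}$, and these can be any $n$ of the distinct numbers $a_2,\dots,a_{mn}$. If $m\geq2$ and $(m,n)\ne(2,1)$, then $mn-1>n$, so this sum takes more than one value. If $(m,n)=(2,1)$, then $g_2=\rho_1(c_2+a_2)\ne0$ by hypothesis. By irreducibility, the set where all $g_k\neq0$ is dense in $\mathcal N^0$.

*Conclusion.* Equations (5) are solvable for every $N^0$, so $M$ is nonempty. Given a point of $M\cap V_{11}$, move $N^0$ slightly so that all $g_k\ne0$. Multiplication $\mathbb C^2\to\mathbb C$ is an open map, so a small change of each pair $(x_k,\eta_k)$ restores (5). Now all $x_k\neq0$, so the new point lies in every $V_{1j}$.

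The same argument applies in each chart. For fixed $i$, the charts $V_{i1},\dots,V_{im}$ cover $M$. So $M\cap\bigcap_jV_{ij}$ is dense in $M$, and so is its transpose. ∎

### Proof of (ii) for $(m,n)\ne(2,1)$

By Lemmas 3 and 4, each shift $\pm\varepsilon_{ij}$ is realized, at all parameter values, by an isomorphism between dense Zariski open subsets. A composite of such maps is again such a map, and its multiplier is the product of their multipliers. Since the $\varepsilon_{ij}$ generate $\Lambda$, this proves (ii). ∎

## 4. The case $(m,n)=(2,1)$

Write
$$A(z)=A_0\begin{pmatrix}z+c_1&p\\q&z+c_2\end{pmatrix},\qquad s=a_1+c_1,\qquad t=a_1+c_2.$$
By (1), we have $a_2+c_1=-t$, $a_2+c_2=-s$ and $s+t=a_1-a_2\notin\mathbb Z$. The variety $M$ is the plane curve $pq=st$.

If neither $s$ nor $t$ is an integer, Lemma 4 applies to all shifted parameters, and the proof of (ii) above is unchanged.

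Otherwise, after exchanging the two coordinates if necessary, $s\in\mathbb Z$ and $t\notin\mathbb Z$. Call $s$ the *level*. The null vectors of $A(a_1)$ and $A(a_2)$ are $\binom{t}{-q}$ and $\binom pt$. So $V_{11}$, $V_{22}$ and their transposes contain $M$, while
$$M\cap V_{12}=\{q\ne0\},\qquad M\cap V_{12}^{\mathsf T}=\{p\ne0\}.$$
At a nonzero level, both of these sets are all of $M$.

The shifts $\varepsilon_{11},\varepsilon_{22},\varepsilon_{12}$ generate $\Lambda$. By Lemma 3, the first two preserve the level and give isomorphisms of whole curves. The third lowers the level by one and maps $\{q\neq0\}$ isomorphically onto $\{p\ne0\}$. If $s$ and $\tilde s$ are both positive, both negative or both zero, we therefore obtain an isomorphism $M\to\tilde M$. This completes the proof of (ii).

For (iii), let $M_0=\{pq=0\}$ be any curve of level zero in the same $\Lambda$-orbit. The maps just described carry each curve of positive level isomorphically onto $\{p\neq0\}\subset M_0$. Their inverses carry each curve of negative level isomorphically onto $\{q\neq0\}\subset M_0$. There are two cases.

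* *Exactly one of $s,\tilde s$ is zero.* Then multipliers still give an isomorphism between nonempty open subsets of $M$ and $\tilde M$. But one curve is a hyperbola and the other is a pair of lines, so they are not birational.
* *The levels satisfy $s\tilde s<0$.* A multiplier from a point of $M$ to a point of $\tilde M$ would give a multiplier between two points of $M_0$, one with $p\ne0$ and the other with $q\ne0$. By Lemma 1 these points coincide, which contradicts $pq=0$. So no point of $M$ has a multiplier to $\tilde M$.

This proves (iii). ∎

For example, take $a=(0,\tfrac12)$, $c=(1,-\tfrac32)$, $\kappa=0$ and $\delta=(-2,2)$. All hypotheses of [Bo] hold, including the condition $d_1-d_2\notin\mathbb Z$ from its introduction. Yet $s=1$ and $\tilde s=-1$, so the transformation exists for no $A\in M$.

## References

Section and theorem numbers in [Bo], [AB2] and [OR] refer to the arXiv versions.

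[AB1] D. Arinkin and A. Borodin, *Moduli spaces of d-connections and difference Painlevé equations*, Duke Math. J. 134 (2006), 515–556.

[AB2] D. Arinkin and A. Borodin, *τ-function of discrete isomonodromy transformations and probability*, Compos. Math. 145 (2009), 747–772; arXiv:0706.3073.

[Bi] G. D. Birkhoff, *General theory of linear difference equations*, Trans. Amer. Math. Soc. 12 (1911), 243–284.

[Bo] A. Borodin, *Isomonodromy transformations of linear systems of difference equations*, Ann. of Math. 160 (2004), 1141–1182; arXiv:math/0209144.

[GLR] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials*, Academic Press, 1982.

[JM] M. Jimbo and T. Miwa, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II*, Physica D 2 (1981), 407–448.

[K] I. M. Krichever, *Analytic theory of difference equations with rational and elliptic coefficients and the Riemann–Hilbert problem*, Russian Math. Surveys 59 (2004), 1117–1154.

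[KP] V. Krylov and I. Perunov, *Almost dominant generalized slices and convolution diagrams over them*, arXiv:1903.08277.

[Ma] Y. Ma, *Isomonodromic deformations for linear q-difference systems of degree one*, arXiv:2609.02952.

[OR] C. M. Ormerod and E. M. Rains, *Commutation relations and discrete Garnier systems*, SIGMA 12 (2016), 110; arXiv:1601.06179.
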